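\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary*}{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\co}{\overline{\rm co}\,}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[Extreme points of the class $S$]{On the extreme points of the class of univalent functions and of its closed convex hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every extreme point of the closed convex hull of the class $S$ of normalized univalent functions is an extreme point of $S$. We show that the converse is false: arbitrarily close to the Koebe function there are extreme points of $S$, each omitting an analytic arc, which are neither extreme points of the closed convex hull nor support points. We also prove that the arc omitted by any extreme point of $S$ is locally rectifiable and makes an angle of at most $\pi/4$ with the radial direction. This sharpens Brickman's theorem of 1970, and the constant is best possible. The main tools are a weighted area theorem and a study of difference quotients.
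\end{abstract}

\maketitle

\section{Introduction}

The class $S$ consists of the one-to-one analytic functions
$$
f(z)=z+a_2z^2+a_3z^3+\ldots
$$
in the unit disk $\D$. Its best known member is the Koebe function
$$
K(z)=\frac{z}{(1-z)^2}.
$$
In the topology of locally uniform convergence $S$ is compact, and so is its closed convex hull $\co S$. A function is an \emph{extreme point} of a family $X$ if it belongs to $X$ and is not a proper convex combination of two distinct members of $X$. We write $E(X)$ for the set of these functions. A \emph{support point} of $S$ is a function which maximizes over $S$ the real part of a continuous linear functional that is not constant on $S$. Accounts of the subject can be found in \cite[Ch.~9]{Du} and \cite{HM}.

Since $S$ is not convex, it has two natural sets of extreme points. By Milman's converse to the Krein--Milman theorem they satisfy
\begin{equation}\label{incl}
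E(\co S)\subset E(S).
\end{equation}
The study of the larger set began with Brickman \cite{Br}, who proved that a function in $E(S)$ cannot omit two values of equal modulus. Consequently, its omitted set is a single arc
\begin{equation}\label{arc}
\C\setminus f(\D)=\big\{e^{s+i\Theta(s)}:\ s\geq s_0\big\},
\end{equation}
where $\Theta$ is real-valued and continuous.

More is known about support points. Pfluger \cite{Pf} and Brickman and Wilken \cite{BW} showed that they omit analytic arcs with the \emph{$\pi/4$-property}: the angle between the arc and the radius vector never exceeds $\pi/4$. In the notation of \eqref{arc} this reads
\begin{equation}\label{pi4}
|\Theta(s)-\Theta(s')|\leq|s-s'|,\qquad s,s'\geq s_0.
\end{equation}
The functions in $E(\co S)$ are limits of support points and inherit \eqref{pi4} from them; see Kirwan and Pell \cite{KP}. Pearce \cite{Pe} proved that a function in $S$ whose omitted set is a half-line with the $\pi/4$-property is a support point and belongs to $E(\co S)$. Hamilton \cite{Ha2} showed that an extreme point need not be a support point.

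The picture is simpler for normalized univalent functions in the exterior of the disk. There the extreme points are exactly the functions that omit a set of zero area \cite{Ha1}, and every analytic slit mapping is a support point \cite{AL}.

These results leave the question of whether the two sets in \eqref{incl} are the same, which to our knowledge has remained open. We answer it in the negative.

\begin{theorem}\label{main}
There is a sequence of functions $f_k\in S$, converging to $K$ and each omitting an analytic arc, such that\\
(a) $f_k$ is an extreme point of $S$, and\\
(b) $f_k$ is neither an extreme point of $\co S$ nor a support point of $S$.\\
In particular, $E(\co S)\neq E(S)$.
\end{theorem}

Thus properties of $E(\co S)$ do not automatically pass to $E(S)$. Our second result shows that the $\pi/4$-property does hold on the larger set.

\begin{theorem}\label{angle}
The arc \eqref{arc} omitted by an extreme point of $S$ satisfies \eqref{pi4}.
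\end{theorem}

Together with Pearce's theorem this gives the following corollary, which also shows that the angle $\pi/4$ cannot be lowered.

\begin{corollary*}
A function in $S$ whose omitted set is a half-line is an extreme point of $S$ if and only if the half-line makes an angle of at most $\pi/4$ with the radius vector at its tip.
\end{corollary*}

The functions $f_k$ are obtained by giving the slit of the Koebe function a ripple of frequency $k$ and height $k^{-7/4}$, so that its slope is small while its curvature is large. The large curvature makes it possible to subtract a small multiple of a trinomial, which is an average of Koebe functions, without losing univalence. This gives (b). We check univalence through difference quotients, in the spirit of Dieudonn\'e's criterion \cite{Di}.

For (a) we use a weighted version of the area argument behind Bieberbach's inequality $|a_2|\leq2$. It produces a family of linear functionals for which $f_k$ is a critical point with a definite second variation. By (b), none of them has a global extremum at $f_k$. However, a univalent function can be very large near only one point of a circle, and this allows us to choose a functional that suits any one given competitor. The same principle underlies the estimates of Goluzin and Hayman for successive coefficients (see \cite[Ch.~3]{Du}).

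Theorem \ref{angle} is proved by introducing a complex parameter into Brickman's decomposition. We do not settle the companion question of whether every support point of $S$ is an extreme point.

\section{Auxiliary lemmas}

Throughout, $C$ denotes an absolute constant which may change from line to line. Unless we say otherwise, the constants in $O(\cdot)$ are absolute too. We begin by collecting some classical estimates.

\begin{lemma}\label{class}
Let $f\in S$ and $\frac12\leq r<1$, and let $|f|$ attain its maximum over the circle $|z|=r$ at $z_1$. Then, for $|z|=r$,
$$
\left|\frac{f'(z)}{f(z)}\right|\leq\frac{C}{1-r}
\qquad\text{and}\qquad
|z-z_1|\,|f(z)|\leq\frac{C}{1-r}.
$$
Moreover,
$$
\int_0^{2\pi}|f(re^{it})|\,dt\leq\frac{C}{1-r}
\qquad\text{and}\qquad
\int_0^{2\pi}|f(re^{it})|^{1/2}\,dt\leq C\log\frac1{1-r}.
$$
\end{lemma}

\begin{proof}
The first bound follows from $|zf'(z)/f(z)|\leq(1+r)/(1-r)$, and the integral bounds follow from Prawitz's inequality and the growth theorem \cite[Ch.~2]{Du}. Goluzin's inequality \cite[Ch.~4]{Du}, applied to $1/f(1/z)$, states that
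$$
\left|\frac1{f(z)}-\frac1{f(z_1)}\right|\geq(1-r^2)\left|\frac1z-\frac1{z_1}\right|.
$$
The left-hand side is at most $2/|f(z)|$, which gives the remaining bound.
\end{proof}

We now define the functions of Theorem \ref{main}. Let $k$ be an integer, always assumed to be sufficiently large, and put
$$
\alpha=k^{-7/4},\qquad \eta=k\alpha=k^{-3/4},\qquad y(t)=\alpha\sin^3t\,\cos(kt).
$$
We will repeatedly use the relations
$$
\alpha\leq\eta^2,\qquad \eta\sqrt k=k^{-1/4},\qquad \eta k=k^{1/4}.
$$
In the strip $|\im t|\leq1/k$ we have
\begin{equation}\label{y}
y(t)=O(\alpha|\sin t|^3),\qquad y'(t)=-\eta\sin^3t\,\sin(kt)+O(\alpha|\sin t|^2).
\end{equation}
Consider the starlike domain
$$
D_k=\big\{re^{it}:\ 0\leq r<e^{y(t)},\ t\in\R\big\}.
$$
Its boundary is parametrized by $e^{i\tau(t)}$, where
$$
\tau(t)=t-iy(t).
$$
Since $y$ is odd, the map $\zeta\mapsto1/\zeta$ takes $D_k$ onto its exterior. In view of
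\begin{equation}\label{Kdiff}
\frac{K(\zeta)-K(\xi)}{\zeta-\xi}=\frac{1-\zeta\xi}{(1-\zeta)^2(1-\xi)^2},
\end{equation}
the function $K$ is univalent in $D_k$. It maps $D_k$ onto the complement of the analytic arc $K(e^{i\tau(t)})$, $0<t\leq\pi$. Let $\omega_k$ map $\D$ conformally onto $D_k$, with $\omega_k(0)=0$ and $\omega_k'(0)>0$, and set
\begin{equation}\label{fk}
f_k=\frac{K\circ\omega_k}{\omega_k'(0)}.
\end{equation}
Then $f_k\in S$, and $f_k\to K$ by the Carath\'eodory kernel theorem.

Let $S_k$ be the class of univalent functions $g(\zeta)=\zeta+a_2(g)\zeta^2+\ldots$ in $D_k$. The map $g\mapsto g\circ\omega_k/\omega_k'(0)$ is a linear homeomorphism between the spaces of analytic functions in $D_k$ and in $\D$, and it carries $S_k$ onto $S$. We may therefore work with $K\in S_k$ in place of $f_k\in S$.

The next two lemmas will be used for part (b).

\begin{lemma}\label{hull}
A polynomial $\zeta+\sum_{n\geq2}c_n\zeta^n$ belongs to $\co S_k$ if
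\begin{equation}\label{hullcond}
\sum_{n\geq2}\frac{|c_n|\,e^{(n-1)\alpha}}{n}\leq\frac12.
\end{equation}
\end{lemma}

\begin{proof}
Since $D_k\subset\{|\zeta|<e^\alpha\}$, the functions $\zeta/(1-e^{i\theta-\alpha}\zeta)^2$, $\theta\in\R$, belong to $S_k$. The polynomial is their integral over $[0,2\pi]$ with respect to the probability measure
$$
\Big(1+2\re\sum_{n\geq2}\frac{c_ne^{(n-1)\alpha}}{n}\,e^{-i(n-1)\theta}\Big)\frac{d\theta}{2\pi}.
$$
\end{proof}

\begin{lemma}\label{univ}
Let
\begin{equation}\label{h}
h(\zeta)=\zeta-\zeta^3-\frac{4i}{\eta}\,\zeta^k.
\end{equation}
Then $K-\ve h$ is univalent in $D_k$ for all sufficiently small $\ve>0$.
\end{lemma}

\begin{proof}
Let $Q(\zeta,\xi)=\big(h(\zeta)-h(\xi)\big)/(\zeta-\xi)$. This polynomial satisfies
$$
Q(e^{i\tau},e^{-i\tau})=-2+4\sin^2\tau-\frac{4i}{\eta}\,\frac{\sin(k\tau)}{\sin\tau}.
$$
For $t\in[-\pi,\pi]$ and $\tau=\tau(t)$ we set
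\begin{equation}\label{N}
N(t)=\left(\frac{\sin(\tau/2)}{\sin(t/2)}\right)^4Q(e^{i\tau},e^{-i\tau})\,\big(1+iy'(t)\big),
\end{equation}
where the first factor takes its limiting value $1$ at $t=0$. A trigonometric calculation, given in the appendix, shows that
\begin{equation}\label{ReN}
\re N(t)=-2+O(\eta).
\end{equation}
Hence $\re N<0$ on $[-\pi,\pi]$. For the rest of the proof $k$ is fixed.

Suppose that the lemma is false. By \eqref{Kdiff} there are $\ve_j\to0^+$ and $\zeta_j,\xi_j\in D_k$ such that
\begin{equation}\label{coll}
1-\zeta_j\xi_j=\ve_jP_j,\qquad P_j=(1-\zeta_j)^2(1-\xi_j)^2\,Q(\zeta_j,\xi_j).
\end{equation}
Thus $\zeta_j\xi_j\to1$. After passing to a subsequence we have $\zeta_j\to e^{i\tau(t)}$ and $\xi_j\to e^{-i\tau(t)}$ for some $t\in[-\pi,\pi]$. We claim that there are numbers $b_j>0$ for which
\begin{equation}\label{Plim}
\frac{P_j}{b_j}\to\frac{N(t)}{1+iy'(t)}.
\end{equation}
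If $t\neq0$, we can take $b_j=16\sin^4(t/2)$. If $t=0$, we write
$$
1-\zeta_j\xi_j=(1-\zeta_j)+\zeta_j(1-\xi_j)
$$
and deduce from \eqref{coll} that $(1-\xi_j)/(1-\zeta_j)\to-1$. Both points lie in $D_k$, whose boundary has a vertical tangent at $1$. Hence the real part of any limit point of $(1-\zeta_j)/|1-\zeta_j|$ is both nonnegative and nonpositive, so that this limit point is $\pm i$. It follows that \eqref{Plim} holds with $b_j=|1-\zeta_j|^4$.

Let $u_j=\log(\zeta_j\xi_j)=-\ve_jP_j(1+o(1))$, and choose $t_j=\arg\zeta_j$ so that $t_j\to t$. Since $\zeta_j,\xi_j\in D_k$ and $y$ is odd, the mean value theorem gives
$$
\re u_j<y(t_j)+y(\im u_j-t_j)=y'(t_j^*)\im u_j
$$
for some $t_j^*\to t$. This says that $\re\big[u_j(1+iy'(t_j^*))\big]<0$. Dividing by $\ve_jb_j$ and using \eqref{Plim} we get $\re N(t)\geq0$, a contradiction.
\end{proof}

For part (a) we use the square root transform in the variable $\tau$, where $\zeta=e^{i\tau}$. It ranges over
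$$
\Pi=\{\tau\in\C:\ \im\tau>-y(\re\tau)\},
$$
and we regard functions of $\zeta\in D_k$ also as functions on $\Pi$. Let $\cA$ be the space of functions $u(\tau)=e^{i\tau/2}\,\tilde u(e^{i\tau})$ with $\tilde u$ analytic in $D_k$. For $u\in\cA$ we put
$$
\|u\|^2=\iint_{\Pi\cap\{0<\re\tau<4\pi\}}|u'|^2\,dA,
$$
where $dA$ is area measure. To each $g\in S_k$ we associate
$$
G(\tau)=ie^{-i\tau/2}\left(\frac{g(\zeta)}{\zeta}\right)^{-1/2},
$$
with the branch that equals $1$ at $\zeta=0$. Then $g=-1/G^2$ and $G(\tau+2\pi)=-G(\tau)$, so that $G$ is one-to-one on $\Pi$ modulo $4\pi$. The function associated to $K$ is
$$
F(\tau)=2\sin(\tau/2).
$$
We measure the distance from $g$ to $K$ by means of $\delta=G-F$. Note that
\begin{equation}\label{delta0}
\delta\in\cA\qquad\text{and}\qquad\tilde\delta(0)=\frac i2\big(2-a_2(g)\big).
\end{equation}

For a parameter $c\in[-1,1]$ let
$$
p(t)=2c\eta\sin^2t\,\cos(kt).
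$$
By \eqref{y} we have $\tau(t+is)=\tau(t)+is+O(\eta s)\in\Pi$ for real $t$ and $0<s\leq1/k$. We can therefore define a real-linear functional on $\cA$ by
\begin{equation}\label{Lam}
\Lambda_c(u)=\im\int_{i/k}^{4\pi+i/k}u(\tau(t))\,\big(1+p(t)\big)\cos\Big(\frac{t+iy(t)}2\Big)\big(1+iy'(t)\big)\,dt.
\end{equation}
It is continuous under locally uniform convergence. If $u$ is analytic in $\overline\Pi$, then Cauchy's theorem and periodicity allow us to move the path to the real axis, which gives
\begin{equation}\label{Lambd}
\Lambda_c(u)=\im\int_0^{4\pi}\big(1+p(t)\big)\,u(\tau(t))\,d\overline{F(\tau(t))}.
\end{equation}
The following lemma is our weighted area theorem.

\begin{lemma}\label{area}
For all $g\in S_k$ and $c\in[-1,1]$ we have $\Lambda_c(\delta)\geq\frac12\|\delta\|^2$.
\end{lemma}

\begin{proof}
We may assume that $g$ is analytic and univalent in a neighborhood of $\overline{D_k}$. The general case follows by applying this one to $g(r\zeta)/r$, letting $r\to1^-$ and using Fatou's lemma.

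For real $t$ we write $F(\tau(t))=x(t)+iv(t)$, that is,
$$
x=2\sin(t/2)\cosh(y/2),\qquad v=-2\cos(t/2)\sinh(y/2).
$$
From \eqref{y} we get $x'=(1+O(\eta))\cos(t/2)$ and $v'=O(\eta)$. In particular, $x$ increases from $-2$ to $2$ on $[-\pi,\pi]$. The functions $x$, $v$ and $p$ have period $4\pi$ and are invariant under $t\mapsto2\pi-t$. Hence there is a function $\vp$ on $[-2,2]$ with $\vp(x(t))=p(t)$ for all real $t$. It vanishes at $\pm2$, and we extend it by zero to $\R$. Since $|p'(t)|\leq C\eta k|\sin t|$, we have
\begin{equation}\label{phi}
|\vp|\leq2\eta\qquad\text{and}\qquad|\vp(x_1)-\vp(x_2)|\leq C\eta k|x_1-x_2|.
\end{equation}
Let $\Phi$ be a primitive of $\vp$, let $\Psi(x)=x+\Phi(x)$, and write $\delta=U+iV$.

The Jordan curve $G(\tau(t))$, $0\leq t\leq4\pi$, is traversed clockwise, because $G(\Pi)$ is its exterior. Since $\Psi'>0$, Green's theorem shows that
$$
I:=\int_0^{4\pi}\Psi(x+U)\,d(v+V)\leq0,
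$$
where $U$ and $V$ are evaluated at $\tau(t)$. We expand this integral. The symmetry $t\mapsto2\pi-t$ gives $\int\Psi(x)\,dv=0$, and Green's theorem in $\Pi$ gives $\int U\,dV=\|\delta\|^2$. After an integration by parts, \eqref{Lambd} shows that the terms linear in $\delta$ add up to
$$
\int_0^{4\pi}\big(\Psi'(x)U\,dv+\Psi(x)\,dV\big)=\int_0^{4\pi}(1+p)(U\,dv-V\,dx)=-\Lambda_c(\delta).
$$
Therefore
\begin{equation}\label{I}
I=-\Lambda_c(\delta)+\|\delta\|^2+I_1+I_2,
\end{equation}
where
\begin{align*}
I_1&=\int_0^{4\pi}\big(\Phi(x+U)-\Phi(x)-\vp(x)U\big)\,dv,\\
I_2&=\int_0^{4\pi}\big(\Phi(x+U)-\Phi(x)\big)\,dV.
\end{align*}

To estimate these we use the coordinates $\tau=\tau(t)+is$, $s\geq0$. In them $dA=dt\,ds$ and $|\partial_t\delta|+|\partial_s\delta|\leq C|\delta'|$. Since $\delta(\tau+2\pi)=-\delta(\tau)$, the mean of $\delta$ over $0\leq t\leq4\pi$ vanishes for every $s$. Wirtinger's inequality gives $\iint|\delta|^2\,dt\,ds\leq C\|\delta\|^2$, and hence
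\begin{equation}\label{trace}
\sup_{s\geq0}\int_0^{4\pi}|\delta|^2\,dt\leq2\iint|\delta|\,|\partial_s\delta|\,dt\,ds\leq C\|\delta\|^2.
\end{equation}
From \eqref{phi}, \eqref{trace} and $v'=O(\eta)$ we obtain $|I_1|\leq C\eta^2k\|\delta\|^2$.

For $I_2$ we introduce the Lipschitz function
$$
H(t,s)=\max(1-ks,0)\,\Big(\Phi\big(x(t)+U(t,s)\big)-\Phi\big(x(t)\big)\Big).
$$
It vanishes for $s\geq1/k$, and \eqref{phi} gives $|\nabla H|\leq C\eta(|\delta'|+k|\delta|)$. By \eqref{trace},
$$
\iint|\nabla H|^2\,dt\,ds\leq C\eta^2k\|\delta\|^2.
$$
Green's theorem and the Cauchy--Schwarz inequality now yield
$$
|I_2|\leq\iint|\nabla H|\,|\nabla V|\,dt\,ds\leq C\eta\sqrt k\,\|\delta\|^2.
$$
Since $\eta\sqrt k\to0$ and $I\leq0$, the lemma follows from \eqref{I}.
\end{proof}

Let $\cC$ denote the curve $\tau(t+i/k)$, $0\leq t\leq4\pi$.

\begin{lemma}\label{Lest}
For all $u\in\cA$ and $c\in[-1,1]$ we have
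\begin{equation}\label{point}
\max_{\cC}|u|^2\leq C\|u\|^2\log k
\end{equation}
and
\begin{equation}\label{Lerr}
\big|\Lambda_c(u)-2\pi\im\tilde u(0)\big|\leq C\int_{\cC}|u|\,\Big(\eta\,|\sin\tau|^2\,|c+\sin\tau|+\eta^2\Big)\,|d\tau|.
\end{equation}
\end{lemma}

\begin{proof}
In the half-plane $\im\tau>\alpha$, which lies in $\Pi$, we can write
$$
u=\sum_{n\geq0}d_ne^{i(n+\frac12)(\tau-i\alpha)},\qquad\text{with}\qquad 2\pi\sum_{n\geq0}(n+\tfrac12)|d_n|^2\leq\|u\|^2.
$$
On $\cC$ we have $\im\tau-\alpha\geq1/(2k)$. Thus \eqref{point} follows from the Cauchy--Schwarz inequality and the bound $\sum_{n\geq0}e^{-n/k}/(n+\frac12)\leq C\log k$.

Next, we write \eqref{Lam} as $\Lambda_c(u)=\im\int_{\cC}uM\,d\tau$. In the appendix we show that
\begin{equation}\label{M}
M=\cos\frac\tau2\,\Big[1+\eta\sin^2\tau\,\big((c-\sin\tau)e^{ik\tau}+(c+\sin\tau)e^{-ik\tau}\big)\Big]+O(\eta^2)
\end{equation}
on $\cC$. Moving $\cC$ upwards to infinity we find that $\int_{\cC}u\cos(\tau/2)\,d\tau=2\pi\tilde u(0)$, and that the term containing $e^{ik\tau}$ contributes nothing, since $k>3$. As $\cos(\tau/2)$ and $e^{-ik\tau}$ are bounded on $\cC$, the remaining terms give \eqref{Lerr}.
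\end{proof}

Our last lemma is needed only for Theorem \ref{angle}. Let $\gamma$ be a Jordan arc in $\C$ with endpoints $a$ and $b$, and put $m=(a+b)/2$ and $\ell=(b-a)/4$. Outside $\gamma$ there is a branch $q$ of $\sqrt{(w-b)/(w-a)}$ with $q(\infty)=1$. The function $\chi=(1+q)/(1-q)$ is analytic and nonzero in $\C\setminus\gamma$ and satisfies
\begin{equation}\label{chi}
w=m+\ell\left(\chi(w)+\frac1{\chi(w)}\right),\qquad\chi(\infty)=\infty.
\end{equation}
In particular, it is univalent. For $\rho>1$ let $\mathcal E_\rho$ be the filled ellipse $\{z+1/z:\ 1\leq|z|\leq\rho\}$.

\begin{lemma}\label{split}
Suppose that $f\in S$ omits $\gamma$ and that $(\gamma-m)/\ell\subset\mathcal E_\rho$. If $0<\mu<1$ and the number
$$
\lambda=1+\mu\big(\chi(0)^2-1\big)
$$
satisfies $|\lambda|<\rho^{-2}$, then $f=(1-\mu)g_1+\mu g_2$, where $g_1,g_2\in S$ and $g_2$ is bounded.
\end{lemma}

\begin{proof}
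If $(w-m)/\ell\in\mathcal E_\rho$, then both solutions $\chi$ of the equation in \eqref{chi} have modulus at least $1/\rho$. The other points $w$ form a connected neighborhood of infinity, in which $|\chi|>\rho$ by continuity. Hence $|\chi|\geq1/\rho$ in $\C\setminus\gamma$.

Let
$$
\psi_1=\ell\Big(\chi+\frac\lambda\chi\Big)\qquad\text{and}\qquad\psi_2=\frac{\ell(1-\lambda)}{\chi}.
$$
Clearly $\psi_2$ is bounded and univalent. If $\psi_1$ took the same value at two distinct points $w,w'$, we would have $\chi(w)\chi(w')=\lambda$, which is impossible. So $\psi_1$ is univalent as well. By \eqref{chi}, $\psi_1+\psi_2=w-m$ and
$$
\psi_2'(0)=\frac{\lambda-1}{\chi(0)^2-1}=\mu.
$$
It remains to take $g_j=\big(\psi_j\circ f-\psi_j(0)\big)/\psi_j'(0)$ for $j=1,2$.
\end{proof}

For $\lambda=0$ this is the decomposition used by Brickman \cite{Br}.

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
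We take the functions \eqref{fk} for all sufficiently large $k$. As explained after their definition, it suffices to prove (a) and (b) for $K$ as a member of $S_k$.

We start with (b). For the trinomial $h$ in \eqref{h}, the sum in \eqref{hullcond} equals
$$
\frac{e^{2\alpha}}3+\frac{4e^{(k-1)\alpha}}{\eta k}=\frac13+O(k^{-1/4})<\frac12.
$$
Thus $h\in\co S_k$ by Lemma \ref{hull}. By Lemma \ref{univ}, the function $g=(K-\ve h)/(1-\ve)$ belongs to $S_k$ for some $\ve\in(0,1)$. Since
\begin{equation}\label{dec}
K=(1-\ve)g+\ve h
\end{equation}
and $h\neq K$, we see that $K\notin E(\co S_k)$.

Suppose that $K$ maximizes $\re L$ over $S_k$, and hence over $\co S_k$, for a continuous linear functional $L$. By \eqref{dec}, so does $h$. For each $n\geq2$, Lemma \ref{hull} shows that $h+b\zeta^n\in\co S_k$ for all small $b\in\C$, and therefore $L(\zeta^n)=0$. By Runge's theorem $L$ is constant on $S_k$. Hence $K$ is not a support point, and (b) is proved.

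We turn to (a). For $c\in[-1,1]$ let
$$
L_c(g)=\Lambda_c\big(F^3(g-K)\big),\qquad g\in S_k.
$$
This functional is affine in $g$ and vanishes at $K$. From $K=-1/F^2$ and $g=-1/(F+\delta)^2$ we obtain the identity
$$
F^3(g-K)=2\delta+R,\qquad R=g\,\delta^2(3F+2\delta).
$$
Here $R\in\cA$ and $\tilde R(0)=0$. The Koebe one-quarter theorem, applied in the disk $|\zeta|<1/2$, shows that $|g|\geq1/8$ in the rest of $D_k$. Hence $G$ and $\delta$ are bounded on $\cC$ by an absolute constant, and \eqref{point} gives $|R|\leq C|g|\,\|\delta\|^2\log k$ there. Lemma \ref{area}, which also shows that $\|\delta\|$ is finite, and \eqref{Lerr} now yield
\begin{equation}\label{key}
L_c(g)\geq\big(1-CJ_c(g)\log k\big)\,\|\delta\|^2,
\end{equation}
where
$$
J_c(g)=\eta\int_{\cC}|g|\,|\sin\tau|^2\,|c+\sin\tau|\,|d\tau|+\eta^2\int_{\cC}|g|\,|d\tau|.
$$

We first show that for every $g\in S_k$ there is a $c$ for which $J_c(g)$ is small. The function $f(z)=e^\alpha g(e^{-\alpha}z)$ belongs to $S$. Let $r=e^{-1/k}$. At the point $\tau=\tau(t+i/k)$ of $\cC$ we have
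$$
e^{\alpha+i\tau}=re^{it}+O(\alpha),\qquad\sin\tau=\sin t+O(1/k),\qquad|d\tau|\leq C\,dt.
$$
Since $k\alpha\leq1$, the first estimate in Lemma \ref{class} gives $|g(e^{i\tau})|\leq C|f(re^{it})|$. The same lemma then shows that
\begin{equation}\label{L1}
\int_{\cC}|g|\,|d\tau|\leq Ck.
\end{equation}
Let $|f(re^{it})|$ be maximal at $t=t_1$ and choose $c=-\sin t_1$. Then
$$
|c+\sin\tau|\leq|e^{it}-e^{it_1}|+C/k,
$$
and the second estimate in Lemma \ref{class} implies that
$$
|e^{it}-e^{it_1}|\,|f(re^{it})|\leq C\sqrt k\,|f(re^{it})|^{1/2}.
$$
Using the last estimate in that lemma and \eqref{L1}, we conclude that for this $c$
\begin{equation}\label{Jfar}
J_c(g)\leq C\eta\sqrt k\log k+C\eta^2k\leq Ck^{-1/4}\log k.
\end{equation}

Now suppose that
$$
K=\mu g_1+(1-\mu)g_2,\qquad g_1,g_2\in S_k,
$$
where we may assume that $\frac12\leq\mu<1$. Let $\delta_1,\delta_2$ correspond to $g_1,g_2$. We will show that $J_c(g_1)$ is small for \emph{every} $c$. By Lemma \ref{area}, Lemma \ref{Lest} and \eqref{delta0},
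$$
\tfrac12\|\delta_j\|^2\leq\Lambda_0(\delta_j)\leq\pi\big(2-\re a_2(g_j)\big)+C\eta\sqrt{\log k}\,\|\delta_j\|,
$$
and therefore
$$
\tfrac14\|\delta_j\|^2\leq\pi\big(2-\re a_2(g_j)\big)+C\eta^2\log k,\qquad j=1,2.
$$
We add these inequalities with weights $\mu$ and $1-\mu$. The terms involving $a_2$ cancel, because $a_2(K)=2$, and we get $\|\delta_1\|^2\leq C\eta^2\log k$. By \eqref{point}, $|\delta_1|\leq C\eta\log k$ on $\cC$. Since $|\sin\tau|\leq C|F|$ on $\cC$ and $|g_1|\,|F+\delta_1|^2=1$, it follows that
$$
|g_1|\,|\sin\tau|^2\leq C\big(1+|\delta_1|^2|g_1|\big)\leq C\big(1+|g_1|\,\eta^2\log^2k\big)
$$
on $\cC$. In view of \eqref{L1} we obtain, for all $c\in[-1,1]$,
\begin{equation}\label{Jnear}
J_c(g_1)\leq C\eta\big(1+\eta^2k\log^2k\big)+C\eta^2k\leq Ck^{-1/2}.
\end{equation}

Finally, we choose $c$ so that \eqref{Jfar} holds for $g_2$. If $k$ exceeds an absolute constant, then \eqref{key}, \eqref{Jfar} and \eqref{Jnear} give
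$$
0=L_c(K)=\mu L_c(g_1)+(1-\mu)L_c(g_2)\geq\frac\mu2\|\delta_1\|^2+\frac{1-\mu}2\|\delta_2\|^2.
$$
The only constant function in $\cA$ is zero, so $\delta_1=\delta_2=0$. Hence $g_1=g_2=K$, which proves (a).
\end{proof}

\section{Proof of Theorem \ref{angle}}

\begin{proof}[Proof of Theorem \ref{angle}]
Let $f\in E(S)$ omit the arc \eqref{arc}, and suppose that \eqref{pi4} fails for the endpoints of some compact interval $T$. We first find short subarcs of the graph $\{s+i\Theta(s):s\in T\}$ which are steep and almost straight. More precisely, we claim that there are subarcs, with endpoints $\sigma_j$ and $\sigma_j+\Delta_j$, such that

(i) $\Delta_j\neq0$, $\Delta_j\to0$ and $|\im\Delta_j|\geq\kappa|\re\Delta_j|$ for some fixed $\kappa>1$;

(ii) the $j$-th subarc lies within distance $o(|\Delta_j|)$ of the segment $[\sigma_j,\sigma_j+\Delta_j]$.

\noindent If $\Theta$ is Lipschitz on $T$, then it has a derivative of modulus greater than $1$ at some interior point $s^*$. In this case the subarcs over $[s^*,s^*+1/j]$, for large $j$, have both properties.

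If $\Theta$ is not Lipschitz on $T$, there are intervals $T_j\subset T$ on which the ratio of the oscillation of $\Theta$ to the length of $T_j$ tends to infinity. Since $\Theta$ is bounded and uniformly continuous on $T$, both the lengths and the oscillations tend to zero. We take the subarc joining a lowest and a highest point of the graph over $T_j$. It lies in the rectangle which has these two points as opposite corners. The ratio of the width of this rectangle to its height tends to zero, so (i) and (ii) hold again.

The exponential function maps these subarcs onto arcs $\gamma_j$ omitted by $f$. Let $m_j$, $\ell_j$ and $\chi_j$ be defined for $\gamma_j$ as in \eqref{chi}, with $a=e^{\sigma_j}$ and $b=e^{\sigma_j+\Delta_j}$. Uniformly for $z$ in a bounded set we have
$$
\frac{e^{\sigma_j+z\Delta_j}-m_j}{\ell_j}\to4z-2.
$$
By (ii), it follows that $(\gamma_j-m_j)/\ell_j\subset\mathcal E_{\rho_j}$ for some $\rho_j\to1$. Moreover,
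$$
\frac{m_j}{\ell_j}=2\coth\frac{\Delta_j}2\to\infty.
$$
Since $|\chi_j(0)|\geq1/\rho_j$, as we saw in the proof of Lemma \ref{split}, equation \eqref{chi} at $w=0$ gives
$$
\chi_j(0)^2=\frac{16}{\Delta_j^2}\,(1+o(1)).
$$

In view of (i), after passing to a subsequence we have $|\Delta_j|^2/\Delta_j^2\to-e^{i\beta}$ with $|\beta|<\pi/2$. Let $\mu_j=\frac1{16}|\Delta_j|^2\cos\beta$. Then $0<\mu_j<1$ for large $j$, and
$$
\big|1+\mu_j(\chi_j(0)^2-1)\big|\to|1-e^{i\beta}\cos\beta|=|\sin\beta|<1.
$$
Thus Lemma \ref{split} applies for large $j$, and $f$ is a proper convex combination of two functions in $S$, one of which is bounded. As $f$ is unbounded, the two functions are distinct. This contradicts $f\in E(S)$.
\end{proof}

\section{Appendix: Calculation of $N$ and $M$}

We first verify \eqref{ReN}. By continuity we may assume that $0<|t|<\pi$. With $\tau=t-iy(t)$, the addition formula and \eqref{y} give
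$$
\frac{\sin(\tau/2)}{\sin(t/2)}=1+O(\alpha\sin^2t),\qquad\frac{\sin\tau}{\sin t}=1+O(\alpha\sin^2t),
$$
and also
\begin{align*}
i\sin(k\tau)&=i\sin(kt)\cosh(ky)+\cos(kt)\sinh(ky)\\
&=i\sin(kt)+\eta\sin^3t\,\cos^2(kt)+O(\eta^2\sin^2t).
\end{align*}
We multiply the last expression by
$$
1+iy'(t)=1-i\eta\sin^3t\,\sin(kt)+O(\alpha\sin^2t).
$$
The oscillating terms of order $\eta$ combine through $\cos^2(kt)+\sin^2(kt)=1$. Since $\alpha\leq\eta^2$, we obtain
$$
\left(\frac{\sin(\tau/2)}{\sin(t/2)}\right)^4\frac{i\sin(k\tau)}{\sin\tau}\,\big(1+iy'(t)\big)=i\,\frac{\sin(kt)}{\sin t}+\eta\sin^2t+O(\eta^2).
$$
The term $-2+4\sin^2\tau$ of $Q$ contributes $-2+4\sin^2t+O(\eta)$ to \eqref{N}. Hence
$$
\re N(t)=-2+4\sin^2t-\frac4\eta\,\eta\sin^2t+O(\eta)=-2+O(\eta).
$$

To verify \eqref{M}, let $\im t=1/k$ and $\tau=\tau(t)$. Since $d\tau=(1-iy')\,dt$, formula \eqref{Lam} shows that
$$
M=(1+p)\cos\Big(\frac{t+iy}2\Big)\,\frac{1+iy'}{1-iy'}=\cos\frac\tau2\,\big(1+p+2iy'\big)+O(\eta^2),
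$$
where we have used $y=O(\alpha)$, $y'=O(\eta)$ and $p=O(\eta)$. By \eqref{y},
\begin{align*}
p+2iy'&=2\eta\sin^2t\,\big(c\cos(kt)-i\sin t\,\sin(kt)\big)+O(\alpha)\\
&=\eta\sin^2t\,\big((c-\sin t)e^{ikt}+(c+\sin t)e^{-ikt}\big)+O(\alpha).
\end{align*}
Replacing $t$ by $\tau=t+O(\alpha)$ in the last line changes it by $O(\eta k\alpha)=O(\eta^2)$. This proves \eqref{M}.

\end{document}
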